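# When does middle convolution preserve Aomoto realizability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi and Hiroe proved that topological and algebraic middle convolution on arrangement complements agree when certain residues have no nonzero integer eigenvalues. We compare the two convolutions with no hypothesis on the residues and determine exactly when they agree. We then characterize the fiberwise irreducible local systems that remain Aomoto-realizable under all iterated twists, convolutions and adjunctions of free points. As an application, we construct a KZ-type equation of rank 10 with irreducible monodromy, such that a middle convolution of this monodromy comes from no KZ-type equation.

## 1. Introduction

### Setting

Let $\mathcal A$ be a finite affine hyperplane arrangement with complement $M(\mathcal A)$. An (Aomoto) *realization* of a local system $\mathcal L$ on $M(\mathcal A)$ is a flat connection
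$$d-\sum_{H\in\mathcal A}A_H\,d\log f_H,\qquad A_H\in\operatorname{End}(E)\ \text{constant},$$
whose sheaf of horizontal sections $\operatorname{Sol}(A)$ is isomorphic to $\mathcal L$. For the braid arrangement, with complement $\operatorname{Conf}_m=\operatorname{Conf}_m(\mathbb C)$, these connections are the *KZ-type equations*.

Fix a direction $Y$ with coordinate $y$. Except in Theorem 4, the arrangement is assumed to be $Y$-closed in the sense of [AH]. This means that its complement is
$$M=\{(x,y)\in S\times\mathbb C:\ y\ne a_1(x),\dots,a_n(x)\},$$
where $S$ is an arrangement complement and the affine functions $a_i$ take distinct values at every point of $S$. We assume $n\ge1$. "Fiber" means a fiber of $M\to S$.

Put $J=\{1,\dots,n,\infty\}$. Let $A_i$ be the residue along $y=a_i$, and put $A_\infty=-\sum_iA_i$. For $p\in J$, let $T_p$ be the monodromy of $\mathcal L$ along a positive loop in the local coordinate $y-a_i$ or $1/y$.

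Write $e(c)=\exp(2\pi\sqrt{-1}\,c)$. For $\chi=e(\lambda)$, let $\mathcal K_\chi(f)$ be the local system spanned by the branches of $f^\lambda$.

For $\chi=e(\lambda)\neq1$ there are two middle convolutions: the topological one $\operatorname{MC}_\chi(\mathcal L)$ [Ka, AH], and the algebraic one $\operatorname{mc}_\lambda(A)$ [DR00, Ha12].

### Previous results

Adachi and Hiroe [AH, Theorems 2 and 3] proved that $\operatorname{mc}_\lambda(A)$ realizes $\operatorname{MC}_\chi(\mathcal L)$ under the condition
$$A_1,\dots,A_n\text{ and }A_\infty-\lambda\text{ have no eigenvalue in }\mathbb Z\setminus\{0\}.\tag{$\mathrm{SC}_\lambda$}$$
This improved Haraoka's comparison for braid arrangements [Ha20]. When convolutions are iterated, the condition must be checked again at each step.

Hiroe's later Lie-algebraic comparison [Hi1] also assumes $(\mathrm{SC}_\lambda)$. His Gauss–Manin isomorphism for braid arrangements [Hi2, Theorem A] excludes positive integer eigenvalues.

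In one variable, Dettweiler and Reiter [DR07, Theorem 4.7 and Remark 4.8] gave the rank condition $(\mathrm R_\lambda)$ below as a sufficient condition. They assume irreducibility or auxiliary monodromy hypotheses; see [AH, §4.1] on their normalization and proof. Bibilo and Filipuk [BF] used middle convolution to construct solutions of the one-variable Riemann–Hilbert problem.

### New results

For a realization $A$ and $\chi=e(\lambda)\ne1$, put
$$\delta_i=\dim\ker(T_i-1)-\dim\ker A_i,\qquad \delta_\infty=\dim\ker(T_\infty-\chi)-\dim\ker(A_\infty-\lambda).$$

**Theorem 1.** *Let $A$ be any realization of a local system $\mathcal L$ on $M$, and let $\lambda\notin\mathbb Z$.*

1. *All $\delta_p$ are nonnegative, and $\operatorname{MC}_\chi(\mathcal L)$ is a subquotient of $\operatorname{Sol}(\operatorname{mc}_\lambda A)$, naturally in $A$.*
2. *On a fiber, the remaining composition factors are $\delta_i$ copies of $\mathcal K_\chi(y-a_i)$ for each $i$, and $\delta_\infty$ copies of the constant local system.*
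3. *$\operatorname{mc}_\lambda(A)$ realizes $\operatorname{MC}_\chi(\mathcal L)$ if and only if*
$$\delta_p=0\quad\text{for all }p\in J.\tag{$\mathrm R_\lambda$}$$

Condition $(\mathrm{SC}_\lambda)$ implies $(\mathrm R_\lambda)$, by Lemma 3.1.

Our main result concerns iteration. Let $Z(X)$ denote the dimension of the centralizer of a matrix $X$.

**Definition.** A realization is *tight* if $Z(A_p)=Z(T_p)$ for every $p\in J$.

Tightness does not involve a convolution parameter. By Lemma 3.1, the equality at $p$ holds if no two eigenvalues of $A_p$ differ by a nonzero integer. It also holds if $T_p$ has a cyclic vector.

For example, every realization of the Legendre local system is tight; here $T_1,T_2,-T_\infty$ are nontrivial unipotent $2\times2$ matrices. None of these realizations satisfies $(\mathrm{SC}_\lambda)$ with $\chi=-1$, since taking traces would give $2\lambda=0$.

A *descendant* of $\mathcal L$ is a local system obtained by a finite, possibly empty, sequence of the following operations.

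- *Twisting* by a rank one local system.
- *Convolution* $\operatorname{MC}_\chi$ in $y$, for any $\chi\ne1$.
- *Adjoining a free point*: replacing $\mathcal L$ by its pullback $\mathcal L^+$ under $(x,u,y)\mapsto(x,y)$ to
$$M^+=\{(x,u,y):(x,u)\in M,\ (x,y)\in M,\ y\ne u\}.$$

The space $M^+$ is again the complement of a $Y$-closed arrangement, and $\operatorname{Conf}_m^+=\operatorname{Conf}_{m+1}$.

**Theorem 2.** *For a fiberwise irreducible local system $\mathcal L$ on $M$, the following are equivalent.*

1. *$\mathcal L$ has a tight realization.*
2. *Every descendant of $\mathcal L$ has a tight realization.*
3. *Every descendant of $\mathcal L$ has a realization.*

*These conditions hold whenever the restriction of $\mathcal L$ to a fiber is rigid.*

Thus one condition on the initial system replaces the spectral conditions at all later steps, and that condition is also necessary.

**Theorem 3.** *For every $m\ge7$ there are a realizable, fiberwise irreducible local system $\mathcal L$ of rank $10$ on $\operatorname{Conf}_m$ and a $\chi\ne1$ such that $\operatorname{MC}_\chi(\mathcal L)$ is not the monodromy of any KZ-type equation. This convolution is irreducible of rank $44$. It is obtained from a rank one local system by twists and four middle convolutions, in three coordinate directions.*

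By Theorem 2, convolutions in a single direction never produce such an example from rank one.

Finally, let $\mathcal A$ be arbitrary and let $\mathcal B$ be its $Y$-closure, with inclusion $\iota:M(\mathcal B)\to M(\mathcal A)$. The inverse theorem [AH, Theorem 4] starts from a realization $A'$ of the convolution. It assumes $(\mathrm{SC}_\mu)$ and, at every $D\in\mathcal B\setminus\mathcal A$, the following condition.

> (AP) No nonzero integer is an eigenvalue of $A'_D$, or of $\sum_{H\supset X}A'_H$ for a codimension-two flat $X\subset D$ lying on at least two hyperplanes transverse to $Y$.

**Theorem 4.** *Let $\mathcal L$ be a local system on $M(\mathcal A)$, let $\chi\ne1$, and put $\mathcal N=\operatorname{MC}_\chi(\iota^*\mathcal L)$.*

1. *Suppose $\operatorname{MC}_{\chi^{-1}}(\mathcal N)\cong\iota^*\mathcal L$, as holds under the hypotheses of [AH, Theorem 4]. Let $A'$ be a realization of $\mathcal N$ satisfying $(\mathrm R_\mu)$, where $e(\mu)=\chi^{-1}$. Assume (AP) only at those $D\in\mathcal B\setminus\mathcal A$ for which $\mathcal L|_{D\cap M(\mathcal A)}$ is reducible. Then $\mathcal L$ is realizable on $\mathcal A$.*
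2. *Suppose $\iota^*\mathcal L$ is fiberwise irreducible of rank at least $2$, and $\mathcal L|_{D\cap M(\mathcal A)}$ is irreducible for all $D\in\mathcal B\setminus\mathcal A$. Then $\mathcal L$ has a tight realization on $\mathcal A$ if and only if $\mathcal N$ has one on $\mathcal B$.*
3. *Without the hypothesis on the restrictions to the hyperplanes $D$, part 2 fails already in rank $2$.*

## 2. Results we use

Let $r=\operatorname{rank}\mathcal L$ and $\chi=e(\lambda)\ne1$.

**Topological convolution.** For $m=(x,y)\in M$, let $\mathcal F_m=\mathcal L(x,t)\otimes\mathcal K_\chi(y-t)$ on $U_m=\mathbb C_t\setminus\{a_1(x),\dots,a_n(x),y\}$. Then
$$\operatorname{MC}_\chi(\mathcal L)_m=\operatorname{im}\bigl(H^1_c(U_m,\mathcal F_m)\to H^1(U_m,\mathcal F_m)\bigr)=H^1(\mathbb P^1,j_*\mathcal F_m).$$
The construction commutes with restriction to fibers [AH, Proposition 2.2].

The spaces $H_1(U_m,\mathcal F_m)\cong H^1_c(U_m,\mathcal F_m)$ form a local system $\mathcal C$ of rank $nr$. We have $\operatorname{MC}_\chi(\mathcal L)=\mathcal C/\mathcal C_\partial$, where $\mathcal C_\partial$ is the direct sum of the first homology groups of small punctured discs about the punctures [AH, Proposition 4.9]. In particular,
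$$\operatorname{rank}\operatorname{MC}_\chi(\mathcal L)=\sum_i\operatorname{rank}(T_i-1)+\operatorname{rank}(T_\infty-\chi)-r.\tag{1}$$

**Algebraic convolution.** Put $\sigma(w)=\sum_iA_iw_i$ for $w\in E^n$. The full convolution $c_\lambda(A)$ is a flat connection on $E^n$ with constant residues. Its residue along $y=a_i$ sends $w$ to the vector with $i$-th component $\sigma(w)+\lambda w_i$ and all other components zero. The subspaces
$$K=\bigoplus_i\ker A_i,\qquad K_\infty=\{(v,\dots,v):v\in\ker(A_\infty-\lambda)\}$$
are invariant and intersect trivially. The connection $\operatorname{mc}_\lambda(A)$ is the quotient connection on $\overline W=E^n/(K\oplus K_\infty)$. See [AH, §3 and Proposition 4.6].

The period map
$$\operatorname{per}(\gamma)=\Bigl(\int_\gamma\frac{dt}{t-a_i}\Bigr)_{i}\in E^n$$
is a morphism $\mathcal C\to\operatorname{Sol}(c_\lambda A)$ for every $A$ [AH, Lemma 4.5]. It is an isomorphism under $(\mathrm{SC}_\lambda)$ [AH, Theorem 4.8].

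**Katz's theory.** Call $\mathcal L$ *admissible* if it is fiberwise irreducible and at least two of $T_1,\dots,T_n$ differ from $1$. The second condition follows from the first when $r\ge2$. If $\mathcal L$ is admissible, then so is $\operatorname{MC}_\chi(\mathcal L)$, and $\operatorname{MC}_{\chi^{-1}}\operatorname{MC}_\chi(\mathcal L)\cong\mathcal L$ [AH, Corollary 2.13].

Write $X[c]$ for the restriction of a matrix $X$ to $\operatorname{im}(X-c)$, and $\sim$ for similarity. For admissible $\mathcal L$, the local monodromies $T'_p$ of $\operatorname{MC}_\chi(\mathcal L)$ satisfy
$$T_i'[1]\sim\chi\,T_i[1],\qquad T'_\infty[\chi^{-1}]\sim\chi^{-1}\,T_\infty[\chi].\tag{2}$$
This is the usual rule for Jordan blocks; see [Ka, Chapter 6] and [DR00, Lemma 4.1].

Every rank one local system on $M$ has a realization, so twisting amounts to adding scalars to residues. Adding integers to residues does not change the local system.

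## 3. Two local lemmas

For $\xi\in\mathbb C^\times$, let $T_{p,\xi}$ be the restriction of $T_p$ to its generalized $\xi$-eigenspace. Let $A_{p,\xi}$ be the restriction of $A_p$ to the sum of its generalized eigenspaces $E_c$ with $e(c)=\xi$. Define the *defect*
$$d_{p,\xi}(A)=Z(T_{p,\xi})-Z(A_{p,\xi}).$$

**Lemma 3.1.**

1. *For every $c$, $\dim\ker(A_p-c)\le\dim\ker(T_p-e(c))$.*
2. *We have $d_{p,\xi}(A)\ge0$, with equality if $A_{p,\xi}$ has at most one eigenvalue.*
3. *If $d_{p,\xi}(A)=0$, then equality holds in part 1 for some $c$ with $e(c)=\xi$.*

*In particular, $A$ is tight if and only if all its defects vanish.*

*Proof.* For a matrix $X$, let $\mathbf m(X)$ be the partition whose parts are the numbers $\dim\ker(X-c)^k-\dim\ker(X-c)^{k-1}$, for all $c$ and all $k\ge1$. Then $Z(X)$ is the sum of the squares of the parts.

Let $A_p=\Lambda+N_0$ be the Jordan decomposition. By the classical normal form [Ga, Chapter XIV], the equation on a fiber is holomorphically equivalent near $p$ to
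$$zg'=\Bigl(\Lambda+\sum_{k\ge0}N_kz^k\Bigr)g,\qquad[\Lambda,N_k]=kN_k.$$
Put $N=\sum N_k$. A fundamental matrix is $z^\Lambda z^N$, and the monodromy is $e(\Lambda)e(N)$.

Thus $T_{p,\xi}$ has the same Jordan block sizes as the nilpotent operator $N$ on $E_\xi=\bigoplus_{e(c)=\xi}E_c$. This operator preserves the filtration by the spaces $\bigoplus_{k\ge0}E_{c+k}$, and induces $N_0$ on the graded pieces.

Suppose an operator $N$ induces $N'$ on an invariant subspace $V'$ and $N''$ on the quotient. Then $N^{a+b}$ maps the preimage of $\ker(N'')^b$ into $\operatorname{im}(N')^a$. Hence
$$\dim\ker N^{a+b}\ge\dim\ker(N')^a+\dim\ker(N'')^b.$$
By induction on the filtration,
$$\dim\ker(N|_{E_\xi})^k\ge\sum_c\dim\ker(N_0|_{E_c})^{k_c}\qquad\text{whenever }k_c\ge0,\ \sum_ck_c=k.$$
This says that $\mathbf m=\mathbf m(T_{p,\xi})$ dominates $\mathbf m'=\mathbf m(A_{p,\xi})$. The case $k=1$ is part 1. Moreover,
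$$d_{p,\xi}(A)=\sum_k(m_k-m'_k)^2+2\sum_km'_k(m_k-m'_k),$$
and the last sum is nonnegative by Abel summation. So the defect is nonnegative, and vanishes exactly when $\mathbf m=\mathbf m'$. Equality of the largest parts gives part 3. If $A_{p,\xi}$ has only one eigenvalue, then $N=N_0$ on $E_\xi$, so the defect vanishes. ∎

The next lemma obtains the same equality of kernels from a purely topological hypothesis.

**Lemma 3.2.** *Let $X$ be a connected complex manifold and let $V=\{|z|<\varepsilon(x)\}\subset X\times\mathbb C$ be a neighborhood of $X\times\{0\}$. Let $d-R\,dz/z-\Psi$ be flat, with $R$ constant and $\Psi$ holomorphic on $V$. Let $T$ be its monodromy around $z=0$. If the local subsystem $\mathcal E=\ker(T-\xi)$ on $V\setminus\{z=0\}$ is irreducible, then*
$$\dim\ker(R-c)=\operatorname{rank}\mathcal E$$
*for some $c$ with $e(c)=\xi$.*

*Proof.* Locally in $x$, a section of $\mathcal E$ has an expansion $g=\sum_{e(c)=\xi}g_c(x)z^c$ with holomorphic coefficients. The singularity is regular, so on each transverse disc the expansion of a nonzero section starts at an eigenvalue of $R$.

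By the identity theorem, the sections with $g_{c-k}\equiv0$ for all $k\ge1$ form a local subsystem $\mathcal E^c$. These subsystems give a finite filtration of $\mathcal E$. By irreducibility, $\mathcal E^c=\mathcal E$ and $\mathcal E^{c+1}=0$ for some $c$.

The leading coefficient satisfies
$$Rg_c=cg_c,\qquad dg_c=(\Psi|_{X\times\{0\}})\,g_c.$$
By the second equation, $g_c(x_0)=0$ forces $g_c\equiv0$, and hence $g=0$. So $g\mapsto g_c(x_0)$ embeds a stalk of $\mathcal E$ in $\ker(R-c)$. The reverse inequality is the local statement of Lemma 3.1(1). ∎

The lemma applies along any hyperplane, with $X$ the complement in it of the other hyperplanes. It also applies along $y=\infty$, with $X=S$ and $z=1/y$.

Taking $\mathcal E$ to be the whole local system gives a useful special case:

> (∗) If a local system extends across a hyperplane and its restriction to that hyperplane is irreducible, then the residue of any realization along that hyperplane is an integer scalar.

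## 4. Proof of Theorem 1

Let $\pi:\mathcal C\to\operatorname{Sol}(\operatorname{mc}_\lambda A)$ be the period map followed by the quotient map. We claim that
$$\ker\pi\subset\mathcal C_\partial.\tag{3}$$
For rank one coefficients, a related factorization of the map forgetting supports appears in [BBM].

Fix $m\in M$. By Poincaré duality, $(\mathcal C_\partial)_m$ is the annihilator of the image of $H^1_c(U_m,\mathcal F_m^\vee)$ in $H^1(U_m,\mathcal F_m^\vee)$. The local system $\mathcal F_m^\vee$ is defined by the connection
$$\nabla^\vee=d+\sum_iA_i^{\mathsf T}\frac{dt}{t-a_i}+\lambda\frac{dt}{t-y}.$$

Let $\alpha$ be a smooth, compactly supported, $\nabla^\vee$-closed one-form on $U_m$ with values in $E^\vee$. Since $H^{0,1}(\mathbb P^1)=0$, there is a smooth $f:\mathbb P^1\to E^\vee$ with $\bar\partial f=\alpha^{0,1}$. Subtracting a constant, we may assume $f(y)=0$.

The form $\omega=\alpha-\nabla^\vee f$ is $\nabla^\vee$-closed and of type $(1,0)$, hence holomorphic on $U_m$. Near each puncture, $f$ is holomorphic and $\omega=-\nabla^\vee f$. So $\omega$ has at most simple poles, and has no pole at $y$. Taking residues gives
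$$\omega=\sum_i\eta_i\frac{dt}{t-a_i},\qquad\eta_i=-A_i^{\mathsf T}f(a_i),\qquad\sum_i\eta_i=(A_\infty-\lambda)^{\mathsf T}f(\infty).$$
Therefore $\eta=(\eta_i)$ annihilates $K\oplus K_\infty$. If $\pi(\gamma)=0$, then
$$\langle\alpha,\gamma\rangle=\langle\omega,\gamma\rangle=\langle\eta,\operatorname{per}\gamma\rangle=0.$$
This proves (3).

Consequently $\operatorname{MC}_\chi(\mathcal L)=\mathcal C/\mathcal C_\partial$ is naturally a quotient of the subsystem $\operatorname{im}\pi\subset\operatorname{Sol}(\operatorname{mc}_\lambda A)$. Together with Lemma 3.1(1), this proves part 1.

By (1), the ranks of the two local systems differ by $\sum_p\delta_p$. This proves part 3.

For part 2, restrict to a fiber and replace $A$ by $\varepsilon A$ for $\varepsilon\in\mathbb C$. The monodromy traces of $\operatorname{Sol}(c_\lambda(\varepsilon A))$ are entire in $\varepsilon$. So are those of $\mathcal C$: its stalk is the kernel of the surjective cellular boundary map $E^{n+1}\to E$, and this map and the monodromy action depend holomorphically on $\varepsilon$.

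For small $\varepsilon$, condition $(\mathrm{SC}_\lambda)$ holds and the traces agree. They therefore agree at $\varepsilon=1$. Thus $\mathcal C$ and $\operatorname{Sol}(c_\lambda A)$ have the same composition factors on the fiber.

On the fiber, $\mathcal C_\partial$ is the sum of $\dim\ker(T_i-1)$ copies of each $\mathcal K_\chi(y-a_i)$ and a constant system of rank $\dim\ker(T_\infty-\chi)$. By the residue formula, the local system of $K\oplus K_\infty$ has the same description, with multiplicities $\dim\ker A_i$ and $\dim\ker(A_\infty-\lambda)$. Subtracting gives part 2. ∎

## 5. Tight realizations are preserved

**Proposition 5.1.** *Let $\mathcal L$ be admissible, let $A$ be a realization satisfying $(\mathrm R_\lambda)$, and put $A'=\operatorname{mc}_\lambda(A)$. Then for all $\xi$,*
$$d_{i,\chi\xi}(A')=d_{i,\xi}(A),\qquad d_{\infty,\xi/\chi}(A')=d_{\infty,\xi}(A).$$

*Proof.* By Theorem 1, $A'$ realizes $\operatorname{MC}_\chi(\mathcal L)$. Put $c_i=0$, $c_\infty=\lambda$ and $V_p=E/\ker(A_p-c_p)$. The operator induced by $A_p$ on $V_p$ is similar to $A_p[c_p]$.

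Define $Q_p:V_p\to\overline W$ and $P_p:\overline W\to V_p$ as follows. The map $Q_i$ is inclusion in the $i$-th component, $Q_\infty$ is the diagonal map, and
$$P_iw=\sigma(w)+\lambda w_i,\qquad P_\infty w=-\sigma(w).$$
These maps are well defined on the quotients, and
$$Q_pP_p=A'_p+c_p,\qquad P_iQ_i=A_i+\lambda,\qquad P_\infty Q_\infty=A_\infty.$$

Using Lemma 3.1(1), then (2), then $(\mathrm R_\lambda)$, we get
$$\operatorname{rank}(A'_p+c_p)\ge\operatorname{rank}(T'_p-e(-c_p))=\operatorname{rank}(T_p-e(c_p))=\dim V_p.$$
Since $A'_p+c_p$ factors through $V_p$, equality holds. Thus $A'$ satisfies $(\mathrm R_{-\lambda})$, and $Q_p$ is an isomorphism onto $\operatorname{im}(A'_p+c_p)$. It follows that
$$A'_i[0]\sim A_i[0]+\lambda,\qquad A'_\infty[-\lambda]\sim A_\infty[\lambda]-\lambda.\tag{4}$$

Passing from $X$ to $X[c]$ removes exactly the part $\dim\ker(X-c)$ from $\mathbf m(X)$. So, by $(\mathrm R_\lambda)$, the defects of $A$ can be computed from the pairs $A_p[c_p]$, $T_p[e(c_p)]$. By $(\mathrm R_{-\lambda})$, those of $A'$ can be computed from the pairs $A'_p[-c_p]$, $T'_p[e(-c_p)]$. Comparing (2) and (4) finishes the proof. ∎

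**Proof of Theorem 2, (1) ⇒ (2).** Twisting and adjoining a free point preserve tightness and fiberwise irreducibility.

Now consider a convolution $\operatorname{MC}_\chi$. If $\mathcal L$ is not admissible, then $\operatorname{MC}_\chi(\mathcal L)$ has rank at most one by formula (1), and so has a tight realization.

Suppose $\mathcal L$ is admissible and $A$ is tight. By Lemma 3.1(3), we can add integers to the $A_i$ so that all $\delta_i$ vanish. The realization remains tight. By the same lemma at $\infty$, we can then choose $\lambda$ with $e(\lambda)=\chi$ and $\delta_\infty=0$. By Theorem 1 and Proposition 5.1, $\operatorname{mc}_\lambda(A)$ is a tight realization of $\operatorname{MC}_\chi(\mathcal L)$.

In all cases the output is zero or fiberwise irreducible, so the argument can be iterated. ∎

The implication (2) ⇒ (3) is trivial.

**The rigid case.** An irreducible rigid local system of rank at least $2$ on a punctured line can be transformed into one of smaller rank by a twist and a convolution [Ka, Theorem 5.2.1]. Twists on a fiber extend to $M$ as products of the systems $\mathcal K_\rho(y-a_i)$, and convolution commutes with restriction to fibers.

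So a fiberwise irreducible, fiberwise rigid $\mathcal L$ can be reduced to rank one on $M$. Each step is applied to an admissible system and is therefore invertible. Hence $\mathcal L$ is a descendant of a rank one system, and has a tight realization. ∎

## 6. The converse

We show that a generic convolution, taken after adjoining a free point, creates irreducible eigenspaces. By Lemma 3.2, every realization of the result can then be convolved back.

**Lemma 6.1.** *Let $\mathcal L$ be fiberwise irreducible. Up to adding integers to residues, every realization of $\mathcal L^+$ is the pullback of a realization of $\mathcal L$.*

*Proof.* The system $\mathcal L^+$ extends across $y=u$ and restricts there to $\mathcal L$. By (∗), we may assume that the residue along $y=u$ is zero. The connection form is then
$$\Omega'+\sum_iB_i\,d\log(u-a_i),$$
where $\Omega'$ involves only $(x,y)$.

The $du\wedge dy$ component of the flatness equation is
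$$\Bigl[\sum_i\frac{B_i}{u-a_i},\ \sum_j\frac{A_j}{y-a_j}\Bigr]=0.$$
So $[B_i,A_j]=0$ for all $i,j$. The $A_j$ act irreducibly because the fiber monodromy does. Hence each $B_i$ is a scalar. It is an integer because the monodromy around $u=a_i$ is trivial.

Thus $\Omega'$ is flat and its pullback realizes $\mathcal L^+$. Since $\pi_1(M^+)\to\pi_1(M)$ is onto, $\Omega'$ realizes $\mathcal L$. ∎

Let $\mathcal L$ be fiberwise irreducible of rank $r\ge2$. Choose numbers $\xi_p\in\mathbb C^\times$ for $p\in J$, with $\kappa=\prod_p\xi_p\ne1$. They need not be eigenvalues. A *round with data $(\xi_p)$* is the following construction.

First twist $\mathcal L$ by $\bigotimes_i\mathcal K_{1/\xi_i}(y-a_i)$, and rescale each $\xi_p$ together with $T_p$. After this normalization, $\xi_i=1$ and $\xi_\infty=\kappa$. Next choose $\chi,\nu$ with
$$\chi\nu=\kappa,\qquad\chi,\nu\ne1,\qquad\chi^{-1}\notin\operatorname{Spec}T_i\ \ (1\le i\le n),\qquad\nu\notin\operatorname{Spec}T_\infty.\tag{5}$$
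This excludes only finitely many $\chi$. Finally put
$$\mathcal L'=\mathcal L^+\otimes\mathcal K_\nu(u-y),\qquad\mathcal N=\operatorname{MC}_\chi(\mathcal L').$$

We use the index $u$ for the new puncture $y=u$. By (1) and (2),
$$\operatorname{rank}\mathcal N=\sum_{p\in J}\operatorname{rank}(T_p-\xi_p),\tag{6}$$
$$T_i^{\mathcal N}[1]\sim\chi\,T_i[1],\qquad T_u^{\mathcal N}[1]\sim\kappa\,\mathrm{Id}_r,\qquad T_\infty^{\mathcal N}[\chi^{-1}]\sim\kappa^{-1}T_\infty[\kappa].\tag{7}$$

**Lemma 6.2.** *The eigenspaces $\ker(T_i^{\mathcal N}-1)$, $\ker(T_u^{\mathcal N}-1)$ and $\ker(T_\infty^{\mathcal N}-\chi^{-1})$ are irreducible local systems on punctured tubular neighborhoods of $y=a_i$, $y=u$ and $y=\infty$, respectively.*

*Proof.* Fix $x$, and let $\mathcal F$ be the restriction of $\mathcal L$ to the fiber $U$ over $x$. Let $u$ range over a relatively compact open set $U_0\subset U$ whose inclusion is a homotopy equivalence.

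We treat the three cases together, always in the order of the statement. For small $\varepsilon$, let $\Delta\subset\mathbb P^1_t$ be the closed disc
$$|t-a_i|\le\varepsilon,\qquad|t-u|\le\varepsilon,\qquad\text{or}\qquad|t|\ge1/\varepsilon.$$
Let $\Delta'$ be the closure of its complement. Let $y$ range over the interior of $\Delta$ with the center removed. The resulting space $\Pi$ of pairs $(u,y)$ is the product of $U_0$ and a punctured disc. It suffices to prove irreducibility on $\Pi$.

The stalk of $\mathcal N$ is $H^1(\mathbb P^1,\mathcal G)$, where
$$\mathcal G=j_*\bigl(\mathcal F\otimes\mathcal K_\nu(u-t)\otimes\mathcal K_\chi(y-t)\bigr).$$
The monodromy of $\mathcal G$ along $\partial\Delta$ is $\chi T_i$, $\kappa\,\mathrm{Id}$, or $\nu^{-1}T_\infty$. It has no eigenvalue $1$, by (5) and $\kappa\neq1$. So $\mathcal G$ has no cohomology on $\partial\Delta$, and Mayer–Vietoris gives
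$$H^k(\mathbb P^1,\mathcal G)=H^k(\Delta,\mathcal G)\oplus H^k(\Delta',\mathcal G).\tag{8}$$
The family of marked spheres with the disc $\Delta$ is locally trivial over $\Pi$. Hence (8) is a decomposition of local systems on $\Pi$.

On $\Delta'$, the function $y-t$ equals $(a_i-t)h$, $(u-t)h$, or $yh$, with $|h-1|<1$. The factor $h$ has a single-valued logarithm throughout the family. So on $\Delta'$ we can replace $\mathcal G$ by the sheaf $\mathcal G_0$ given respectively by
$$j_*\bigl(\mathcal F\otimes\mathcal K_\chi(a_i-t)\otimes\mathcal K_\nu(u-t)\bigr),\quad j_*\bigl(\mathcal F\otimes\mathcal K_\kappa(u-t)\bigr),\quad j_*\bigl(\mathcal F\otimes\mathcal K_\nu(u-t)\bigr)\otimes\mathcal K_\chi(y).$$

In $\Delta$, the sheaf $\mathcal G_0$ is singular only at the center, where its monodromy has no eigenvalue $1$. It therefore has no cohomology on $\Delta$ or on $\partial\Delta$. Hence $H^1(\Delta',\mathcal G)=H^1(\mathbb P^1,\mathcal G_0)$. For $k=1$, the second summand of (8) is thus
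$$\operatorname{MC}_\nu\bigl(\mathcal F\otimes\mathcal K_\chi(a_i-t)\bigr)(u),\qquad\operatorname{MC}_\kappa(\mathcal F)(u),\qquad\text{or}\qquad\operatorname{MC}_\nu(\mathcal F)(u)\otimes\mathcal K_\chi(y).$$
It is irreducible, because $\mathcal F$ is irreducible of rank at least $2$. It is contained in the eigenspace under consideration.

It remains to compare dimensions. The monodromy at $t=y$ is the scalar $\chi\ne1$, so both sides of (8) vanish for $k\neq1$. The Euler characteristic gives
$$\dim H^1(\Delta,\mathcal G)=r-\dim\mathcal G_{\text{center}}.$$
This equals $\operatorname{rank}(T_i-1)$, $r$, or $\operatorname{rank}(T_\infty-\kappa)$. By (7), it is the codimension of the eigenspace. So the irreducible summand is the whole eigenspace. ∎

**Proposition 6.3.** *For every realization $B$ of $\mathcal N$, there is a realization $A$ of the normalized $\mathcal L$ such that, for all $\xi$,*
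$$d_{i,\chi\xi}(B)=d_{i,\xi}(A),\qquad d_{\infty,\xi/\kappa}(B)=d_{\infty,\xi}(A),\qquad d_{u,\xi}(B)=0.$$

*Proof.* By Lemmas 6.2 and 3.2, we can add integers to $B_1,\dots,B_n,B_u$ and then choose $\mu$ with $e(\mu)=\chi^{-1}$, so that $B$ satisfies $(\mathrm R_\mu)$. This changes no defect.

By Theorem 1, $\operatorname{mc}_\mu(B)$ realizes $\operatorname{MC}_{\chi^{-1}}(\mathcal N)\cong\mathcal L'$. After undoing the twist by $\mathcal K_\nu(u-y)$, Lemma 6.1 gives a realization $A$ of $\mathcal L$. It also shows that the residue of $\operatorname{mc}_\mu(B)$ along $y=u$ is scalar, so its defects at $u$ vanish.

The formulas now follow from Proposition 5.1 and the identity $T_\infty^{\mathcal L'}=\nu^{-1}T_\infty$. ∎

Call a pair $(p,\xi)$ *bad* for $\mathcal L$ if $d_{p,\xi}(A)>0$ for some realization $A$ of $\mathcal L$. Let $b(\mathcal L)$ be the sum, over the bad pairs, of the algebraic multiplicity of $\xi$ in $T_p$. Twisting does not change $b$. If $b(\mathcal L)=0$, then every realization of $\mathcal L$ is tight.

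By Proposition 6.3, each bad pair of $\mathcal N$ has the form $(i,\chi\xi)$ or $(\infty,\xi/\kappa)$, where $(i,\xi)$ or $(\infty,\xi)$ is bad for $\mathcal L$. By (5), we have $\chi\xi\ne1$ in the first case and $\xi/\kappa\ne\chi^{-1}$ in the second. So (7) computes the multiplicities, and
$$b(\mathcal N)\le b(\mathcal L)-\sum_{p:\ (p,\xi_p)\text{ bad}}\dim\ker(T_p-\xi_p).\tag{9}$$

**Proof of Theorem 2, (3) ⇒ (1).** Suppose $\mathcal L$ has no tight realization. In particular $r\ge2$. We show by induction on $b(\mathcal L)$ that some descendant has no realization.

If $\mathcal L$ itself has none, we are done. Otherwise it has a bad pair $(p,\xi)$. Perform a round with $\xi_p=\xi$, choosing the other data so that $\kappa\ne1$.

The result $\mathcal N$ is a fiberwise irreducible descendant of $\mathcal L$. It has no tight realization by Proposition 6.3, and $b(\mathcal N)<b(\mathcal L)$ by (9). The induction hypothesis applies to $\mathcal N$. ∎

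## 7. Proof of Theorem 3

Fix an irrational real number $\alpha$ and put
$$X_0=\begin{pmatrix}\alpha&1\\0&-\alpha\end{pmatrix},\qquad X_1=\begin{pmatrix}-\alpha&0\\1/16&\alpha\end{pmatrix}.$$
Let $\mathcal H$ be the local system of $d-X_0\,d\log s-X_1\,d\log(s-1)$ on $\mathbb C\setminus\{0,1\}$. Its exponents are $\pm\alpha$ at $0$ and $1$, and $\pm\frac14$ at $\infty$. It is irreducible, since no sum $\pm\alpha\pm\alpha\pm\frac14$ is an integer.

On $\operatorname{Conf}_5$, with coordinates $a_1,\dots,a_4,y$, put
$$s_1=\frac{y-a_1}{a_2-a_1},\qquad s_2=\frac{y-a_3}{a_4-a_3},\qquad\mathcal L_0=s_1^*\mathcal H\otimes s_2^*\mathcal H\otimes\bigotimes_{i=1}^4\mathcal K_{e(-\alpha)}(y-a_i).$$
This system is fiberwise irreducible. Indeed, $T_1,T_2$ generate the full matrix algebra of the first factor, and $T_3,T_4$ generate that of the second.

The tensor product connection realizes $\mathcal L_0$. Its residues $A_i$ have eigenvalues $0,0,-2\alpha,-2\alpha$, and $A_\infty$ has eigenvalues $4\alpha,4\alpha,4\alpha\pm\frac12$. The local monodromies are tensor products of semisimple matrices. With $\beta=e(-2\alpha)$ and $\kappa=e(4\alpha)$, they are
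$$T_i\sim\operatorname{diag}(1,1,\beta,\beta),\qquad T_\infty\sim\operatorname{diag}(\kappa,\kappa,-\kappa,-\kappa).$$

**$\mathcal L_0$ has no tight realization.** By Lemma 3.1(3), each $A_p$ in a tight realization would have two eigenvalues of multiplicity two. Then
$$\operatorname{tr}A_i\in-4\alpha+2\mathbb Z,\qquad\operatorname{tr}A_\infty\in16\alpha+1+2\mathbb Z.$$
The sum of the five traces would be an odd integer, but it is zero. Divisibility obstructions of this kind are familiar from the Deligne–Simpson problem [Ko].

**First round.** Take $\xi_i=1$ and $\xi_\infty=\kappa$. Choose $\chi=e(\lambda)$ satisfying (5) and $(\chi\beta)^4\ne-1$. By (6), the result $\mathcal N_1$ on $\operatorname{Conf}_6$ has rank $10$.

Realize the twist $\mathcal K_\nu(u-y)$ with exponent $4\alpha-\lambda$. The residue at infinity of the twisted connection then has eigenvalues $\lambda,\lambda,\lambda\pm\frac12$. So $(\mathrm{SC}_\lambda)$ holds, and $\mathcal N_1$ is realizable.

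By (7) and Proposition 6.3, the only possible bad pairs of $\mathcal N_1$ are $(i,\chi\beta)$ for $1\le i\le4$, and $(\infty,-1)$. Each of these eigenvalues is semisimple of multiplicity $2$.

**Second round.** Apply a round to $\mathcal N_1$ with
$$\xi_1=\dots=\xi_4=\chi\beta,\qquad\xi_u=1,\qquad\xi_\infty=-1.$$
The product of these numbers is not $1$. By (6), the result $\mathcal N_2$ on $\operatorname{Conf}_7$ has rank $5\cdot8+4=44$.

By (9), $b(\mathcal N_2)=0$, so any realization of $\mathcal N_2$ would be tight. Two applications of Proposition 6.3 would then give a tight realization of $\mathcal L_0$. Hence $\mathcal N_2$ has no realization.

On the other hand, $\mathcal N_2$ is the middle convolution of a twist $\mathcal L$ of $\mathcal N_1^+$. This $\mathcal L$ is realizable and fiberwise irreducible of rank $10$.

The group $H^1(\mathbb P^1,j_*\mathcal F)$ is unchanged when a nonsingular point is declared a puncture. So convolution in any coordinate commutes with adjoining free points. Together with Lemma 6.1, this gives the example for every $m\ge7$. It also allows all the steps to be performed on $\operatorname{Conf}_m$ from the start.

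**Construction from rank one.** In the direction $a_1$, the system $s_1^*\mathcal H$ is irreducible of rank two with three singular points, hence rigid. By the reduction step used in §5, it is a twist of an $a_1$-convolution of a rank one system. The same holds for $s_2^*\mathcal H$ in the direction $a_3$.

Since $s_1^*\mathcal H$ does not depend on $a_3$, tensoring with it commutes with $a_3$-convolution. Thus twists and two convolutions produce $\mathcal L_0$ from rank one. The two rounds add two convolutions in $y$. ∎

**Remark.** Free points cannot be omitted from Theorem 2. The restriction of $\mathcal L_0$ to one fiber has no tight realization, by the same trace argument. Yet all its iterated twists and convolutions on that line are irreducible or zero, and so are realizable by the Bolibrukh–Kostov theorem [AB].

## 8. Proof of Theorem 4

The map $\pi_1(M(\mathcal B))\to\pi_1(M(\mathcal A))$ is onto. So if a realization of $\iota^*\mathcal L$ has integer scalar residues along $\mathcal B\setminus\mathcal A$, deleting those terms gives a realization of $\mathcal L$ on $\mathcal A$. The deleted hyperplanes are parallel to $Y$, so this does not affect tightness.

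**Part 1.** By Theorem 1, $\operatorname{mc}_\mu(A')$ realizes $\iota^*\mathcal L$. Let $D\in\mathcal B\setminus\mathcal A$. If $\mathcal L$ is irreducible on $D\cap M(\mathcal A)$, the residue along $D$ is an integer scalar by (∗). Otherwise (AP) holds at $D$. The monodromy around $D$ is trivial, so the residue vanishes by [AH, Corollary 3.6].

**Part 2.** By Theorem 2 and the inversion formula, $\mathcal N$ has a tight realization if and only if $\iota^*\mathcal L$ has one. By (∗), any realization of $\iota^*\mathcal L$ has integer scalar residues along $\mathcal B\setminus\mathcal A$. Conversely, a realization on $\mathcal A$ is one on $\mathcal B$ with the extra residues zero.

**Part 3.** We use the deleted $B_3$ arrangement, known from Suciu's translated torus [Su]. Let $\mathcal A$ consist of the seven lines
$$x=\pm1,\qquad y=0,\qquad y=\pm1,\qquad y=\pm x.$$
Then $\mathcal B=\mathcal A\cup\{x=0\}$. Define $s:M(\mathcal B)\to\mathbb C\setminus\{0,1\}$ by
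$$s=\frac{x^{-2}-1}{y^{-2}-1},\qquad\text{so that}\qquad s-1=\frac{y^2-x^2}{x^2(1-y^2)}.$$
The monodromy of $s^*\mathcal H$ around $x=0$ is $-1$. Hence $s^*\mathcal H\otimes\mathcal K_{-1}(x)$ extends to a rank two local system $\mathcal L$ on $M(\mathcal A)$.

On a compactified fiber, $s$ has degree two. It ramifies at $y=\infty$, over a point other than $0,1,\infty$. It is therefore surjective on fundamental groups, and $\iota^*\mathcal L$ is fiberwise irreducible.

The pulled-back connection has residues $2X_0$ along $y=0$, $X_1$ along $y=\pm x$, $-X_0-X_1$ along $y=\pm1$, and $0$ at $y=\infty$. No two eigenvalues of any of these differ by a nonzero integer. So $\iota^*\mathcal L$ has a tight realization. By Theorem 2, so does $\mathcal N$ for every $\chi$.

Suppose $\mathcal L$ had a realization on $\mathcal A$. Let $P_\pm,Q_\pm,R_\pm,W$ be the traceless parts of its residues along $x=\pm1$, $y=\pm1$, $y=\pm x$, $y=0$.

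At each triple point $(\epsilon,\epsilon')\in\{\pm1\}^2$, the functions $x^{-2}-1$ and $y^{-2}-1$ are local coordinates, and $s$ is their ratio. The local monodromy group there is therefore that of $\mathcal H$, which is irreducible.

Under dilation about this point, the connection converges to the one formed from the three incident residues alone. The character of the local monodromy stays constant in this limit. Hence those three residues act irreducibly. Flatness says that their sum commutes with each of them, so
$$P_\epsilon+Q_{\epsilon'}+R_{\epsilon\epsilon'}=0\qquad(\epsilon,\epsilon'=\pm).$$
These four equations give $P_+=P_-$, $Q_+=Q_-$ and $R_+=R_-$.

Flatness at the origin now gives $[W,R_+]=0$. Flatness at the double point $(1,0)$ gives $[W,P_+]=0$. The matrix $W$ is not scalar, because the monodromy around $y=0$ has the distinct eigenvalues $e(\pm2\alpha)$. Its centralizer is therefore commutative.

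So $P_+$, $R_+$ and $Q_+=-P_+-R_+$ commute, contradicting irreducibility. Thus $\mathcal L$ has no realization on $\mathcal A$. ∎
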